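\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Pu}{\mathcal P_{\rm univ}}
\newcommand{\Pg}{\mathcal P_{\rm geom}}
\newcommand{\Pc}{\mathcal P_{\rm crit}}
\newcommand{\se}{\sigma_{\rm ess}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aetl}{A_{\eta,\tau,\lambda}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
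\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal self-adjointness range for shell interactions]{The optimal range of self-adjointness for Dirac operators with singular interactions on Lipschitz curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators with electrostatic, Lorentz scalar, and anomalous magnetic $\delta$-shell interactions of strengths $\eta,\tau,\lambda$ on the boundary of a bounded Lipschitz domain in $\R^2$ or $\R^3$, defined on functions of regularity $H^{1/2}$. We determine exactly the strengths for which the operator is self-adjoint on every such boundary. For the other non-critical strengths we give a necessary and sufficient condition in terms of the spectral measure of the massless Cauchy operator, and we evaluate it for polygons. The usual Fredholm condition turns out to be necessary generically, but not always. Critical strengths never give a self-adjoint operator on a Lipschitz curve. Finally, for critical strengths with $\lambda\neq0$ and $\eta^2\neq\tau^2$ on a $C^{1,s}$-boundary with $s>\frac12$, the closure is self-adjoint and has exactly one point of essential spectrum in the gap. Thus the curvature dependent interval known for $\lambda=0$ collapses.
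\end{abstract}

\maketitle

\section{Introduction}

Dirac operators with $\delta$-shell potentials describe relativistic particles that interact with a thin layer $\Sigma$. If $\Sigma$ is smooth, one algebraic condition on the interaction strengths decides whether the natural realization is self-adjoint. If $\Sigma$ is only Lipschitz, the geometry matters as well, and the known general conditions are only sufficient. We replace them by conditions that are also necessary.

\subsection{Dirac operators with singular interactions}

Let $\Omega_+\subset\R^q$, $q\in\{2,3\}$, be a bounded Lipschitz domain with boundary $\Sigma$ and outer unit normal $\nu$, and let $\Omega_-=\R^q\setminus\overline{\Omega_+}$. Let $\alpha_1,\dots,\alpha_q,\beta$ be the standard Dirac matrices of size $N=2$ for $q=2$ and $N=4$ for $q=3$. The free Dirac operator with mass $m\ge0$ is $A_0=-i\alpha\cdot\nabla+m\beta$ on $H^1(\R^q;\C^N)$. For $\eta,\tau,\lambda\in\R$ we study the formal expression $A_0+P\delta_\Sigma$, where
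\[
P=\eta+\tau\beta+\lambda G,\qquad G=iJ\beta,\qquad J=\alpha\cdot\nu .
\]
Let $H^{1/2}_\alpha$ be the space of all $f=f_+\oplus f_-$ with $f_\pm\in H^{1/2}(\Omega_\pm;\C^N)$ and $(\alpha\cdot\nabla)f_\pm\in L^2(\Omega_\pm;\C^N)$. Such functions have square integrable traces $\gamma^\pm f_\pm$ on $\Sigma$, and we put
\[
\Gamma_0f=iJ(\gamma^+f_+-\gamma^-f_-),\qquad \Gamma_1f=\tfrac12(\gamma^+f_++\gamma^-f_-).
\]
Following Behrndt, Holzmann, Stelzer, and Stenzel \cite{BHSS}, we define the symmetric operator $\Aetl$ as $-i\alpha\cdot\nabla+m\beta$ in $\Omega_\pm$ on
\[
\dom\Aetl=\{f\in H^{1/2}_\alpha:\Gamma_0f+P\Gamma_1f=0\}.
\]
Set $p=\eta^2-\tau^2$ and $d=p-\lambda^2$. The strengths are called \emph{critical} if the number
\begin{equation}\label{crit}
(d-4)^2-16\lambda^2=(d+4)^2-16p=\big(p-(\lambda+2)^2\big)\big(p-(\lambda-2)^2\big)
\end{equation}
vanishes. Much of the analysis concerns the massless Cauchy operator
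\begin{equation}\label{defD}
\cD\varphi(x)={\rm p.v.}\!\int_\Sigma k(x-y)\varphi(y)\,d\sigma(y),\qquad k(x)=\frac{i\,\alpha\cdot x}{2^{q-1}\pi|x|^q},
\end{equation}
which is bounded and self-adjoint in $L^2(\Sigma;\C^N)$.

\subsection{Earlier results}

The standard route to self-adjointness, which goes back to \cite{AMV}, is to prove that a boundary integral operator is Fredholm. Benhellal \cite{Ben} used it for rough surfaces and $\lambda=0$, in particular for $\eta^2<\tau^2$. For all three interactions, \cite[Theorem~5.6]{BHSS} gives self-adjointness under any of six sufficient conditions, which involve the extreme points of $\se(|\cD|)$. The cases listed in \cite[Corollary~5.8]{BHSS} as valid for every Lipschitz $\Sigma$ are $\eta=\lambda=0$, and, if $\lambda^2\ne4$, the cases $\eta=\tau=0$ and $d=-4$. For $q=2$ and $\lambda=0$, Benhellal, Pankrashkin, and Zreik \cite{BPZ} proved self-adjointness for $|\eta|\le|\tau|$, expressed the Fredholm property through the Cauchy transform, and found an explicit sufficient condition for curvilinear polygons. Lorentz scalar interactions on non-smooth supports also appear in \cite{BKMP,PV}, and star graphs are treated in \cite{FL}.

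For critical strengths and $\Sigma\in C^\infty$, the maximal realization is self-adjoint but loses Sobolev regularity \cite[Theorem~6.2]{BHSS}. Let also $m>0$ and $p\neq0$. For $q=2$ its essential spectrum in $(-m,m)$ is the point $-m\tau/\eta$, see \cite{BHOP} and \cite[Theorem~6.8]{BHSS}. For $q=3$ the latter theorem shows that this point belongs to the essential spectrum if $\Sigma$ has a flat part. For $q=3$ and $\lambda=0$, Benhellal and Pankrashkin \cite{BP} found that the new essential spectrum is an interval of length $\max_\Sigma|\kappa_1-\kappa_2|/|\eta|$, where $\kappa_1,\kappa_2$ are the principal curvatures. See \cite{BBHP} for bounded domains.

\subsection{Content of this paper}

We split the triples $(\eta,\tau,\lambda)$ into the set $\Pc$ of critical triples, the set $\Pg$ on which $0<16p<(d+4)^2$, and the remaining set $\Pu$. By \eqref{crit}, a triple lies in $\Pu$ if and only if
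\begin{equation}\label{univ}
p<0,\qquad\text{or}\qquad p=0\text{ and }|\lambda|\ne2,\qquad\text{or}\qquad(|\lambda|-2)^2<p<(|\lambda|+2)^2 .
\end{equation}
To a triple in $\Pg$ we assign the unique number $\omega>\frac12$ with
\begin{equation}\label{omega}
\omega+\frac1{4\omega}=\frac{|d+4|}{4\sqrt p}.
\end{equation}

Our main result is that, in both dimensions, \emph{$\Aetl$ is self-adjoint for every Lipschitz $\Sigma$ if and only if \eqref{univ} holds} (Corollary~\ref{cor:univ}). In particular, an anomalous magnetic term opens a window of electrostatic strengths that are admissible for all geometries.

For a given $\Sigma$ and a triple in $\Pg$, self-adjointness depends only on $\omega$, and Theorem~\ref{thm:main} characterizes it through the spectral measure of $\cD$. The Fredholm condition is equivalent to $\omega\notin\se(\cD)$, and it is natural to ask whether it is also necessary. It is necessary for all $\omega$ outside a meagre set (Corollary~\ref{cor:meagre}) and for all polygons (Corollary~\ref{cor:polygon}). In general it is not: Theorem~\ref{thm:examples} gives a counterexample for every triple in $\Pg$.

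For triples in $\Pc$, the operator $\Aetl$ is not self-adjoint on any Lipschitz curve (Theorem~\ref{thm:curve}). This completes the characterization for $q=2$. For $q=3$ we prove the same if $\Sigma\in C^{1,s}$ with $s>\frac12$. If in addition $m>0$, $\lambda\ne0$, and $p\neq0$, then in both dimensions
\[
\se(\overline{\Aetl})=(-\infty,-m]\cup\{-m\tau/\eta\}\cup[m,\infty),
\]
see Theorem~\ref{thm:ess}. For these strengths this removes the flatness assumption from \cite[Theorem~6.8]{BHSS}, turns the inclusion there into an equality, and lowers the smoothness.

One case is not decided. For critical strengths on a rougher surface in $\R^3$, the criterion of Proposition~\ref{prop:crit} applies, but we do not know whether it can ever be satisfied.

\subsection{Structure of the paper}

Section~\ref{sec:prel} contains the required facts on integral operators and a general criterion for self-adjointness. Non-critical strengths are treated in Section~\ref{sec:noncrit}, and the examples that show optimality are constructed in Section~\ref{sec:ex}. Section~\ref{sec:crit} deals with critical strengths.

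\subsection*{Notations}
We write $L^2$ and $H^{\pm1/2}$ for the spaces of $\C^N$-valued functions on $\Sigma$, and $\gamma:H^1(\R^q;\C^N)\to H^{1/2}$ for the trace map. Norms without a subscript are $L^2$-norms, and scalar multiples of the identity are written as scalars. In blocks of size $N/2$,
\[
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&\cN^*\\ \cN&0\end{pmatrix},
\]
where $\cN=\nu_1+i\nu_2$ for $q=2$ and $\cN=\sigma\cdot\nu$ for $q=3$. The operators $\beta,J,G$ are pairwise anticommuting self-adjoint involutions. Since $m\beta$ is bounded, closedness and self-adjointness of $\Aetl$ do not depend on $m$.

\section{Boundary integral operators and a criterion for self-adjointness}\label{sec:prel}

In this section $\Sigma$ is an arbitrary Lipschitz boundary. We first collect properties of the layer potentials and then reduce self-adjointness to a condition on one bounded self-adjoint operator in $L^2$.

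\subsection{Layer potentials}

For $z\in\rho(A_0)$ let $\Phi_z$ and $\cC_z$ be the layer potential and the principal value operator on $\Sigma$ built from the integral kernel of $(A_0-z)^{-1}$. Let $\Phi$ be the layer potential with kernel $k$. We use the following facts from \cite[Sections~4.1, 4.2 and Lemma~5.1]{BHSS}.
\begin{itemize}
\item[(a)] The maps $\Gamma_0,\Gamma_1:H^{1/2}_\alpha\to L^2$ and $\Phi_z:L^2\to H^{1/2}_\alpha$ are bounded, and $\Gamma_0\Phi_z=1$, $\Gamma_1\Phi_z=\cC_z=\cC_{\bar z}^*$.
\item[(b)] The operator $\Phi_{\bar z}^*=\gamma(A_0-z)^{-1}$ maps $L^2(\R^q;\C^N)$ onto $H^{1/2}$. By duality, $\Phi_z$ extends to a map $H^{-1/2}\to L^2(\R^q;\C^N)$ that is bounded and bounded from below. Moreover,
\begin{equation}\label{resid}
\Phi_z-\Phi_w=(z-w)(A_0-z)^{-1}\Phi_w,\qquad \cC_z-\cC_w=(z-w)\Phi_{\bar z}^*\Phi_w .
\end{equation}
\item[(c)] The operator $\cC_zJ$ is bounded in $H^{1/2}$ and $(\cC_zJ)^2=-\frac14$. The operator $\cD$ anticommutes with $\beta$.
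\end{itemize}
Let $S=\gamma(1-\Delta)^{-1}\gamma^*:H^{-1/2}\to H^{1/2}$ be the single layer operator.

\begin{lemma}\label{lem:diff}
The operator $\Phi_z-\Phi$ maps $L^2$ into $H^1_{\rm loc}(\R^q;\C^N)$, and $\Gamma_0\Phi=1$, $\Gamma_1\Phi=\cD$. The operator $\cC_z-\cD-(z+m\beta)S$ is compact from $H^{-1/2}$ to $H^{1/2}$. In particular, $\cC_z-\cD$ is compact from $L^2$ to $H^{1/2}$. Finally, $(\cD J)^2=-\frac14$.
\end{lemma}

\begin{proof}
The difference of the two kernels is weakly singular, so $\cC_z-\cD=\gamma(\Phi_z-\Phi)$. Its Fourier symbol
\[
\frac{\alpha\cdot\xi+m\beta+z}{|\xi|^2+m^2-z^2}-\frac{\alpha\cdot\xi}{|\xi|^2}
\]
is locally integrable and equals $(z+m\beta)(1+|\xi|^2)^{-1}+O(|\xi|^{-3})$ at infinity. Hence the convolution maps compactly supported elements of $H^{-1}(\R^q)$, such as $\gamma^*\varphi$ with $\varphi\in H^{-1/2}$, boundedly into $H^1_{\rm loc}$. After subtraction of $(z+m\beta)(1-\Delta)^{-1}$ it maps them into $H^2_{\rm loc}$. Together with (a) and Rellich's theorem this gives all claims but the last. For $m=0$ and $z=it$, $t\to0$, the symbol tends to zero in $L^1_{\rm loc}$ and is $O(|t||\xi|^{-2})$ at infinity. So $\cC_{it}\to\cD$ in norm, and the last claim follows from (c).
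\end{proof}

It follows that $\cD$ is invertible and
\begin{equation}\label{rel}
\beta\cD\beta=-\cD,\qquad J\cD J=-(4\cD)^{-1},\qquad G\cD G=(4\cD)^{-1}.
\end{equation}
We set $W=\cD+(4\cD)^{-1}$ and $Y=\cD-(4\cD)^{-1}$, so that $W^2=1+Y^2$. The operator $JY=J\cD+\cD J$ has the kernel
\begin{equation}\label{KS}
\big(J(x)-J(y)\big)k(x-y)+\frac{i\,\nu(y)\cdot(x-y)}{2^{q-2}\pi|x-y|^q}.
\end{equation}
If $\Sigma$ is smooth, this kernel is $O(|x-y|^{2-q})$. Then $Y$ is compact and $\se(\cD)\subset\{\pm\frac12\}$.

The operator $E=2i\cD J$ is bounded in $L^2$ and in $H^{1/2}$, commutes with $\beta$, and satisfies $E^2=1$. Let $E_\pm=\frac12(1\pm E)$ be the associated Hardy projections. The algebra generated by such a reflection and a local one has been used for transmission problems by Axelsson \cite{Ax}.

\begin{lemma}\label{lem:four}
For $\varsigma=\pm1$ the spaces $\ran E_\pm\cap\ker(\beta-\varsigma)$ have infinite dimension.
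\end{lemma}

\begin{proof}
The polynomials $h=(x_1+ix_2)^ne_1$ and $h=(x_1-ix_2)^ne_N$ satisfy $\alpha\cdot\nabla h=0$, and $\beta h=h$ and $\beta h=-h$, respectively. Since $-i\alpha\cdot\nabla(h1_{\Omega_+})=iJh\,\delta_\Sigma$, we have $h1_{\Omega_+}=\Phi(iJh)$. Applying $\Gamma_1$ gives $Eh=h$. This proves the claim for $E_+$. For $E_-$ we use $E^*=-JEJ$, which gives $E_-(1+\varsigma\beta)=J\big(E_+(1-\varsigma\beta)\big)^*J$.
\end{proof}

\subsection{A criterion for self-adjointness}

The unitary map $f_+\oplus f_-\mapsto f_+\oplus(-f_-)$ transforms $\Aetl$ into the operator $A_\vartheta$ with the transmission condition
\[
\Gamma_1f=\vartheta\Gamma_0f,\qquad\vartheta=\tfrac14JPJ=\tfrac14(\eta-\tau\beta-\lambda G).
\]
We put
\[
T=\vartheta-\cD,\qquad T_z=\vartheta-\cC_z .
\]
By (c) we have $1+P\cC_z=4JT_zJ\cC_z$. So $T_z$ is bijective if and only if the operator $1+P\cC_z$ studied in \cite{BHSS} is.

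Let $z\in\C\setminus\R$. By \cite[Theorems~2.3 and~4.3]{BHSS}, $T_z$ is injective in $L^2$, a function $h$ lies in $\ran(A_\vartheta-z)$ if and only if $\Phi_{\bar z}^*h\in\ran T_z$, and then
\begin{equation}\label{krein}
(A_\vartheta-z)^{-1}h=(A_0-z)^{-1}h+\Phi_zT_z^{-1}\Phi_{\bar z}^*h .
\end{equation}
In view of (b), this shows that
\begin{equation}\label{range}
\Aetl\text{ is self-adjoint}\iff H^{1/2}\subset\ran T_z\text{ for }z=\pm i .
\end{equation}

\begin{proposition}\label{prop:crit}
The operator $\Aetl$ is self-adjoint if and only if
\[
\dim\ker T<\infty\qquad\text{and}\qquad H^{1/2}\cap(\ker T)^\perp\subset\ran T .
\]
In this case $T_z^{-1}:H^{1/2}\to L^2$ is bounded for $z\in\C\setminus\R$. Moreover, for such $z$ the operator $T_z$ is bijective in $L^2$ if and only if $T$ is Fredholm.
\end{proposition}

\begin{proof}
Let $X=\{\varphi\in L^2:T\varphi\in H^{1/2}\}$ with the norm $\|\varphi\|+\|T\varphi\|_{H^{1/2}}$. This is a Banach space. By Lemma~\ref{lem:diff}, $T_z\varphi\in H^{1/2}$ if and only if $\varphi\in X$, and $T_z-T:X\to H^{1/2}$ is compact. Since $T_z$ is injective, \eqref{range} holds if and only if $T:X\to H^{1/2}$ is Fredholm of index zero. Then $T_z:X\to H^{1/2}$ is an isomorphism.

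The kernel of $T:X\to H^{1/2}$ is $\ker T$, and its range lies in $H^{1/2}\cap(\ker T)^\perp$. If $\dim\ker T<\infty$, the latter space has codimension $\dim\ker T$ in $H^{1/2}$, because $H^{1/2}$ is dense in $L^2$. So the map is Fredholm of index zero exactly when its range is this whole space. The last claim holds because $T_z$ is an injective compact perturbation of the self-adjoint operator $T$.
\end{proof}

\section{Non-critical interactions on Lipschitz curves and surfaces}\label{sec:noncrit}

In this section we show that $T$ is always invertible on $\Pu$, and that on $\Pg$ the problem reduces to a purely electrostatic one. The main result is Theorem~\ref{thm:main}.

\subsection{A factorization and a reduction}

\begin{lemma}\label{lem:fact}
There is a bounded operator $T'$ with $TT'=(d+4)^2-16pW^2$. In particular, $T$ is invertible for every triple in $\Pu$.
\end{lemma}

\begin{proof}
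Let $L_+=\lambda G+4\cD$ and $L_-=-\lambda G+\cD^{-1}$. By \eqref{rel},
\[
L_+L_-=L_-L_+=4-\lambda^2,\qquad L_++L_-=4W .
\]
Since $4T=\eta-\tau\beta-L_+$ and $L_+$ anticommutes with $\beta$, we get
\begin{align*}
4T(\eta+\tau\beta+L_+)(p-L_-^2)&=(p-L_+^2)(p-L_-^2)\\
&=p^2-p\big(16W^2-2(4-\lambda^2)\big)+(4-\lambda^2)^2\\
&=(d+4)^2-16pW^2 .
\end{align*}
Recall that $W^2\ge1$. On $\Pu$ the right hand side is therefore uniformly positive if $p\le0$ and uniformly negative if $p>0$. Thus the self-adjoint operator $T$ is surjective, and hence invertible.
\end{proof}

Next let $R=\frac i2JP=\frac i2J(\eta+\tau\beta)-\frac\lambda2\beta$. Then $R^2=-d/4$, and the transmission condition of $\Aetl$ reads $(1-R)\gamma^+f_+=(1+R)\gamma^-f_-$. If $d\ne-4$, it becomes $\gamma^+f_+=Q\gamma^-f_-$ with
\[
Q=(1-R)^{-1}(1+R)=\begin{pmatrix}a_1&ib_1\cN^*\\ ib_2\cN&a_2\end{pmatrix},\quad
a_{1,2}=\frac{4-d\mp4\lambda}{d+4},\quad b_{1,2}=\frac{4(\eta\mp\tau)}{d+4}.
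\]
By \eqref{crit},
\begin{equation}\label{inv}
b_1b_2=\frac{16p}{(d+4)^2},\qquad a_1a_2=1-b_1b_2 .
\end{equation}
Moreover, we have
\begin{equation}\label{RE}
2iTJ=R-E,\qquad\text{and}\qquad R-E=(R-1)(E_+-QE_-)\quad\text{if }d\ne-4 .
\end{equation}

The next lemma rescales the spinor components independently on the two sides of $\Sigma$. A one-sided version of this device is used for quantum dot boundary conditions in \cite{BFSV,PV}.

\begin{lemma}\label{lem:red}
Let $(\eta,\tau,\lambda)\in\Pg$ and let $\omega$ be as in \eqref{omega}. Then $\Aetl$ is closed, respectively self-adjoint, if and only if $A_{4\omega,0,0}$ is. Moreover, $T$ is Fredholm if and only if $\omega-\cD$ is.
\end{lemma}

\begin{proof}
We may take $m=0$. Let $Q'$, with coefficients $a_j',b_j'$, be the matrix belonging to $(4\omega,0,0)$. By \eqref{omega} and \eqref{inv}, $b_1'b_2'=b_1b_2\in(0,1)$ and $a_1'a_2'=a_1a_2\ne0$. Choose $\varsigma=\pm1$ and real numbers $s_\pm\neq0$ with
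\[
s_-/s_+=a_1'/a_1,\qquad \varsigma s_+s_-=b_2'/b_2 .
\]
The matrices $M_\pm=\diag(s_\pm,\varsigma/s_\pm)$ then satisfy $Q'=M_+^{-1}QM_-$ and $M_\pm\alpha_jM_\pm=\varsigma\alpha_j$. The operator $Mf=M_+f_+\oplus M_-f_-$ is bounded, invertible, and self-adjoint, and it preserves $H^{1/2}_\alpha$. Hence $M\Aetl M=\varsigma A_{4\omega,0,0}$, including equality of domains. This gives the first claim.

Since $M_\pm$ commute with $E$, we also have
\[
E_+-Q'E_-=M_+^{-1}(E_+-QE_-)(M_+E_++M_-E_-),
\]
and the outer factors are invertible. The second claim follows from \eqref{RE}, because $\vartheta=\omega$ for the triple $(4\omega,0,0)$.
\end{proof}

\subsection{Self-adjointness and spectral properties}

For $g\in L^2$ let $\mu_g$ be the spectral measure of $\cD$ associated with $g$.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be the boundary of a bounded Lipschitz domain in $\R^2$ or $\R^3$, and let $z\in\C\setminus\R$.
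\begin{itemize}
\item[(i)] If $(\eta,\tau,\lambda)\in\Pu$, then $\Aetl$ is self-adjoint and $1+P\cC_z$ is bijective in $L^2$.
\item[(ii)] If $(\eta,\tau,\lambda)\in\Pg$, then $\Aetl$ is self-adjoint if and only if $\ker(\cD-\omega)$ is finite dimensional and
\begin{equation}\label{cond}
\int_\R\frac{d\mu_g(t)}{(t-\omega)^2}<\infty\qquad\text{for all }g\in H^{1/2}\cap\ker(\cD-\omega)^\perp .
\end{equation}
\item[(iii)] If $(\eta,\tau,\lambda)\in\Pg$, then $1+P\cC_z$ is bijective in $L^2$ if and only if $\omega\notin\se(\cD)$. In this case $\Aetl$ is self-adjoint.
\item[(iv)] Whenever $\Aetl$ is self-adjoint, its essential spectrum is $(-\infty,-m]\cup[m,\infty)$ and its discrete spectrum is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Item (i) follows from Lemma~\ref{lem:fact} and Proposition~\ref{prop:crit}. Items (ii) and (iii) follow from Lemma~\ref{lem:red} and Proposition~\ref{prop:crit} for $T=\omega-\cD$, since the integral in \eqref{cond} is finite if and only if $g\in\ran(\omega-\cD)$.

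In (iv), the operator $T_z^{-1}\Phi_{\bar z}^*$ is bounded into $L^2$, and $\Phi_z$ is compact on $L^2$ by (b). So \eqref{krein} and Weyl's theorem give the essential spectrum. Finiteness of the discrete spectrum is \cite[Theorem~5.6\,(ii)]{BHSS}, whose proof uses only self-adjointness and the $H^{1/2}$-regularity of the domain; cf.\ the remark in the introduction of \cite{BPZ}.
\end{proof}

The next corollary shows that the Fredholm condition in (iii) is generically necessary. The category argument is familiar from rank one perturbation theory \cite{DMS}.

\begin{corollary}\label{cor:meagre}
For each $\Sigma$, the set of all $\omega\in\se(\cD)\cap(\frac12,\infty)$ for which $A_{4\omega,0,0}$ is self-adjoint is meagre in $\R$.
\end{corollary}

\begin{proof}
Take an orthonormal basis $(g_j)\subset H^{1/2}$ of $L^2$ and put $\mu=\sum_j2^{-j}\|g_j\|_{H^{1/2}}^{-2}\mu_{g_j}$. The support of $\mu$ is $\sigma(\cD)$. Suppose that $\omega$ is not one of the countably many eigenvalues of $\cD$ and satisfies \eqref{cond}. Then $(\omega-\cD)^{-1}:H^{1/2}\to L^2$ is bounded by the closed graph theorem, and so $I(\omega):=\int(t-\omega)^{-2}d\mu(t)<\infty$.

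Each set $\{\omega\in\sigma(\cD):I(\omega)\le n\}$ is closed by Fatou's lemma. It contains no open interval: such an interval would have positive $\mu$-measure, and the integral of $I$ over it would be infinite by Tonelli's theorem.
\end{proof}

For $\lambda=0$, the sufficiency part of the next result is contained in \cite{BPZ}. The necessity part uses singular corner solutions, as in \cite{FL,PV}.

\begin{corollary}\label{cor:polygon}
Let $\Sigma\subset\R^2$ be a simple closed polygon with interior angles $\phi_j$, and let
\[
\kappa=\max_j\max_{\xi\ge0}\frac{\sinh(|\pi-\phi_j|\xi)}{\cosh(\pi\xi)}.
\]
For $(\eta,\tau,\lambda)\in\Pg$ the operator $\Aetl$ is self-adjoint if and only if $(d+4)^2>16(1+\kappa^2)p$.
\end{corollary}

\begin{proof}
By \eqref{omega} the inequality means $\omega-\frac1{4\omega}>\kappa$. Up to unitary factors, the two off-diagonal entries of $Y$ are the Kerzman--Stein operator of $\Sigma$. Its essential spectrum was computed in \cite{BR}, and it gives $\se(Y)=[-\kappa,\kappa]$; cf.\ \cite[Section~5]{BPZ}. So the inequality implies $\omega\notin\se(\cD)$, and Theorem~\ref{thm:main}\,(iii) applies.

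If the inequality fails, then $\omega-\frac1{4\omega}=\sinh(|\pi-\phi|\xi)/\cosh(\pi\xi)$ for some angle $\phi=\phi_j$ and some $\xi>0$. By Lemma~\ref{lem:red} we may consider $A=A_{4\omega,0,0}$ with $m=0$. Here $a_1=a_2=a$ and $b_1=b_2=b$, with $a^2+b^2=1$ and $b^{-2}=1+(\omega-\frac1{4\omega})^2$. Use polar coordinates in which $\Omega_+$ is $\{0<\theta<\phi\}$ near the corner, and set
\[
f=r^{-1/2+i\xi}\big(e^{-i\theta/2}w_1(\theta),\,e^{i\theta/2}w_2(\theta)\big).
\]
The equation $\alpha\cdot\nabla f=0$ means $w'=-\xi\beta w$. On crossing either ray counterclockwise, the transmission condition multiplies $w$ by $O=\left(\begin{smallmatrix}a&-b\\ b&a\end{smallmatrix}\right)$. The function $f$ is single valued if $w$ changes sign after a full turn. The monodromy matrix $Oe^{-(2\pi-\phi)\xi\beta}Oe^{-\phi\xi\beta}$ has determinant one and trace
\[
2a^2\cosh(2\pi\xi)-2b^2\cosh(2(\pi-\phi)\xi)=-2 .
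\]
So $-1$ is an eigenvalue, and a solution $f\ne0$ exists.

Let $\chi$ be a smooth cutoff with small support that equals one near the corner, and let $\chi_\eps=\chi(\cdot/\eps)$. Then $(1-\chi_\eps)\chi f\in\dom A$. Every $g\in\dom A$ lies in $L^4(\R^2)$ by the Sobolev embedding, and H\"older's inequality gives
\[
\int|\nabla\chi_\eps|\,|f|\,|g|\,dx\le C\|g\|_{L^4(B(0,C\eps))}\to0\qquad(\eps\to0).
\]
The symmetry of $A$ now yields $\chi f\in\dom A^*$. But $\chi f\notin L^4(\R^2)$, so $A\ne A^*$.
\end{proof}

\section{Optimality of the range of interaction strengths}\label{sec:ex}

Polygons satisfy $\kappa<1$, so they do not provide counterexamples on all of $\Pg$. In this section we obtain such examples by inserting a sequence of small bumps into a flat piece of a smooth boundary. Oscillating pieces at shrinking scales have been used for the double layer operator in \cite{CS,CoSa}. We use throughout that \eqref{defD} is bounded on a Lipschitz graph, with a bound depending only on the Lipschitz constant \cite{CMM}.

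For real $\zeta\in C_0^\infty(\R^{q-1})$ and $\theta\in[0,1]$, let $\Lambda_\theta\subset\R^q$ be the graph of $\theta\zeta$, and let $\cD_\theta$ be the operator \eqref{defD} on $\Lambda_\theta$.

\begin{lemma}\label{lem:bump}
For every $\omega>\frac12$ there is a function $\zeta$ such that $\theta\mapsto\|\cD_\theta\|$ is continuous, $\|\cD_\theta\|<\omega$ for $\theta<1$, and $\|\cD_1\|=\omega$. Moreover, $\|\cD_\theta\|$ is an eigenvalue of $\cD_\theta$ whenever it exceeds $\frac12$.
\end{lemma}

\begin{proof}
The relations \eqref{rel} hold on $\Lambda_\theta$. To see this, test the identity $\cD J\cD=-\frac14J$ with compactly supported functions on closed boundaries that agree with $\Lambda_\theta$ in $B(0,L)$ and have measure $O(L^{q-1})$. The contribution from outside this ball is $O(L^{1-q})$, and we let $L\to\infty$.

The kernel \eqref{KS} on $\Lambda_\theta$ is bounded by $C\min\{|x-y|^{2-q},|x-y|^{1-q}\}$, uniformly in $\theta$. It vanishes if both points lie outside the bump. Pass to graph coordinates. By Schur's test, the part of the kernel within distance $\delta$ of the diagonal gives an operator of norm $O(\delta)$. The rest is Hilbert--Schmidt and depends continuously on $\theta$, by dominated convergence. Thus $Y_\theta=\cD_\theta-(4\cD_\theta)^{-1}$ is compact, $\|Y_\theta\|$ is continuous, and $Y_0=0$. By \eqref{rel}, the spectrum of $\cD_\theta$ is invariant under $t\mapsto-t$ and $t\mapsto1/(4t)$. Hence $\|Y_\theta\|=\|\cD_\theta\|-(4\|\cD_\theta\|)^{-1}$. This proves continuity, $\|\cD_0\|=\frac12$, and the claim on eigenvalues.

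Choose balls $B_\pm$ around $\pm e_1$ so small that $|k(x-y)-k(2e_1)|\le\frac12|k(2e_1)|$ on $B_+\times B_-$, where $|\cdot|$ is the matrix norm. Testing with functions that are constant on $\Lambda_1\cap B_\pm$ gives
\[
\|\cD_1\|\ge\tfrac12|k(2e_1)|\,\sigma(\Lambda_1\cap B_+)^{1/2}\sigma(\Lambda_1\cap B_-)^{1/2}.
\]
This exceeds $\omega$ if $\zeta$ has small amplitude and oscillates fast enough. Finally, replace $\zeta$ by $\theta_*\zeta$, where $\theta_*$ is the smallest $\theta$ with $\|\cD_\theta\|=\omega$.
\end{proof}

Fix such a $\zeta$ and a bounded smooth domain that coincides with $\{x_q<0\}$ in $B(0,2)$. Call its boundary $\Sigma_0$. The balls $B_j=B(x_j,r_j)$ with $x_j=2^{-j}e_1$ and $r_j=2^{-j-2}$, $j\ge1$, are disjoint. Let $\theta_j\in[0,1]$, and let $\eps_j>0$ be so small that the bump of $x_j+\eps_j\Lambda_{\theta_j}$ lies in $B(x_j,r_j/2)$. We obtain $\Sigma_j$ from $\Sigma_{j-1}$ by replacing $\Sigma_{j-1}\cap B_j$ with $(x_j+\eps_j\Lambda_{\theta_j})\cap B_j$. Performing all these replacements gives the boundary $\Sigma$ of a Lipschitz domain, which is smooth except at the origin. The scaling
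\[
V_ju=\eps_j^{(1-q)/2}u\big((\cdot-x_j)/\eps_j\big)
\]
is unitary from $L^2(\Lambda_{\theta_j})$ to $L^2(x_j+\eps_j\Lambda_{\theta_j})$ and intertwines the operators \eqref{defD}.

\begin{theorem}\label{thm:examples}
Let $q\in\{2,3\}$ and $(\eta,\tau,\lambda)\in\Pg$. There are bounded Lipschitz domains, with boundaries that are smooth except at one point, for which, respectively,
\begin{itemize}
\item[(i)] $\Aetl$ is not closed, and hence not self-adjoint;
\item[(ii)] $\Aetl$ is self-adjoint although $\omega\in\se(\cD)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:red} we may assume $m=0$ and $\vartheta=\omega$, and work with $A_\vartheta$.

(i) Take $\theta_j=1$ for all $j$. Let $\cD_1\varphi=\omega\varphi$ with $\|\varphi\|=1$, and let $u=\Phi\varphi$ be the potential on $\Lambda_1$. Then $\alpha\cdot\nabla u=0$ off $\Lambda_1$, the function $u$ is locally in $H^{1/2}$ on both sides, and $\Gamma_0u=\varphi$, $\Gamma_1u=\omega\varphi$. These local statements follow by splitting $\varphi$ into a compactly supported part, to which Lemma~\ref{lem:diff} applies, and a distant part, whose potential is smooth.

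We claim that $\|u\|^2_{L^2(B(0,L))}=o(L)$ as $L\to\infty$. For $\psi\in L^2(\Lambda_1)$ and $|x|<L$, the Cauchy--Schwarz inequality gives
\[
|\Phi\psi(x)|^2\le CL^{1/2}\int_{|y|<2L}|x-y|^{1/2-q}|\psi(y)|^2d\sigma(y)+CL^{1-q}\|\psi\|^2 .
\]
Hence $\|\Phi\psi\|^2_{L^2(B(0,L))}\le CL\|\psi\|^2$. For compactly supported $\psi$ we have $\Phi\psi=O(|x|^{1-q})$ at infinity, so the left hand side is $O(\log L)$. The claim follows by density.

Fix $\chi_j\in C_0^\infty(B_j)$ equal to one near $x_j$. Then $f_j=\chi_jV_ju$ lies in $\dom A_\vartheta$, and
\[
\|f_j\|^2+\|A_\vartheta f_j\|^2\le C_j\eps_j\|u\|^2_{L^2(B(0,r_j/\eps_j))}\to0,\qquad\|\Gamma_0f_j\|\to1
\]
as $\eps_j\to0$. So we can choose the $\eps_j$ such that $f_j\to0$ in the graph norm and $\|\Gamma_0f_j\|\ge\frac12$. If $A_\vartheta$ were closed, the embedding $\dom A_\vartheta\subset H^{1/2}_\alpha$ would be continuous by the closed graph theorem. This would force $\Gamma_0f_j\to0$, a contradiction.

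(ii) Choose $\theta_j\to1$ with $\omega_j:=\|\cD_{\theta_j}\|\in(\frac12,\omega)$. Then $\omega_j\to\omega$. The numbers $\eps_j$ are chosen inductively. Fix $z\in\{i,-i\}$ and let $T^{(j)}$ be the operator $T_z$ on $\Sigma_j$. It is invertible by Theorem~\ref{thm:main}\,(iii), since $\Sigma_j$ is smooth. We identify functions on $\Sigma_j$ and on $\Sigma$ with functions on $\Sigma_0$ by projecting the bumps vertically. These maps are uniformly bi-Lipschitz. So the $L^2$- and $H^{1/2}$-norms are uniformly equivalent, and the $T^{(j)}$ are uniformly bounded.

\emph{Step 1: strong convergence.} Suppose that $\varphi$ vanishes in $B(x_j,r')$. For small $\eps_j$, the function $(T^{(j)}-T^{(j-1)})\varphi$ is supported on the $j$-th bump and is bounded there by $C(r')\|\varphi\|$. Hence
\begin{equation}\label{far}
\|(T^{(j)}-T^{(j-1)})\varphi\|\le C(r')\,\eps_j^{(q-1)/2}\|\varphi\| .
\end{equation}
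By density, $T^{(j)}\to T^{(j-1)}$ strongly as $\eps_j\to0$. The same argument at the origin shows that $T^{(j)}$ converges strongly to the operator $T_z$ on $\Sigma$ as $j\to\infty$.

\emph{Step 2: $(T^{(j)})^{-1}$ stays bounded as $\eps_j\to0$.} The kernel of $\cC_z-\cD$ is $O(|x-y|^{3/2-q})$. Hence there is $r<r_j$, independent of $\eps_j$, such that
\[
\operatorname{Re}(T^{(j)}\varphi,\varphi)\ge\tfrac12(\omega-\omega_j)\|\varphi\|^2
\]
for $\varphi$ supported in $B(x_j,r)$. Combining this with \eqref{far} and the invertibility of $T^{(j-1)}$, we find $c>0$ with the following property. For every $r'\in(0,r)$ and all sufficiently small $\eps_j$, the bound $\|T^{(j)}\varphi\|\ge c\|\varphi\|$ holds if $\varphi$ is supported in $B(x_j,r)$, and also if $\varphi$ vanishes in $B(x_j,r')$.

Let $\chi$ equal one in $B(x_j,r')$, vanish outside $B(x_j,r)$, and be affine in $\log|x-x_j|$ in between. Put $\delta=1/\log(r/r')$. The kernel of $[\chi,T^{(j)}]$ is bounded by
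\[
C\delta\,\Big|\log\frac{|x-x_j|}{|y-x_j|}\Big|\,|x-y|^{1-q}.
\]
Schur's test with the weight $|x-x_j|^{(1-q)/2}$ gives $\|[\chi,T^{(j)}]\|\le C\delta$. The constant is uniform, because the test uses only $\sigma(\Sigma_j\cap B(x,t))\le Ct^{q-1}$. Therefore
\[
c\|\varphi\|\le\|T^{(j)}\chi\varphi\|+\|T^{(j)}(1-\chi)\varphi\|\le2\|T^{(j)}\varphi\|+2C\delta\|\varphi\| .
\]
Fixing $r'$ with $4C\delta\le c$ proves the claim.

\emph{Step 3: choice of $\eps_j$.} By Steps 1 and 2, $(T^{(j)})^{-1}\to(T^{(j-1)})^{-1}$ strongly as $\eps_j\to0$. Since $H^{1/2}$ is compactly embedded in $L^2$, we can require
\[
\big\|(T^{(j)})^{-1}-(T^{(j-1)})^{-1}\big\|_{H^{1/2}\to L^2}\le2^{-j}\qquad\text{for both }z=\pm i .
\]
Then, for $g\in H^{1/2}$, the sequence $(T^{(j)})^{-1}g$ converges in $L^2$ to some $\varphi$, and $T_z\varphi=g$ by Step 1. By \eqref{range}, the operator is self-adjoint.

We impose one more condition. Take a normalized, compactly supported $\varphi_j\in L^2(\Lambda_{\theta_j})$ with $\|(\cD_{\theta_j}-\omega_j)\varphi_j\|\le1/j$. For small $\eps_j$, the function $V_j\varphi_j$ is supported in $B(x_j,r_j/2)$, and $|\cD V_j\varphi_j|\le C_j\eps_j^{(q-1)/2}$ outside $B_j$, whatever the later bumps are. So we can also require $\|(\cD-\omega_j)V_j\varphi_j\|\le2/j$ on $\Sigma$. The functions $V_j\varphi_j$ are orthonormal, and hence $\omega\in\se(\cD)$.
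\end{proof}

\begin{corollary}\label{cor:univ}
Let $q\in\{2,3\}$. The operator $\Aetl$ is self-adjoint for every bounded Lipschitz domain in $\R^q$ if and only if \eqref{univ} holds.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:main}\,(i) on $\Pu$, Theorem~\ref{thm:examples}\,(i) on $\Pg$, and Theorem~\ref{thm:ess}\,(i) below on $\Pc$.
\end{proof}

\section{Critical interaction strengths}\label{sec:crit}

In this section $(\eta,\tau,\lambda)\in\Pc$. We first treat arbitrary Lipschitz curves and then H\"older smooth curves and surfaces. Both parts use the following kernel estimate.

\begin{lemma}\label{lem:kernel}
Let $\Sigma$ be Lipschitz and $s\in(\frac12,1]$. Assume that $|\ell(x,y)|\le C|x-y|^{s+1-q}$, and that
\[
|\ell(x,y)-\ell(x',y)|\le C|x-x'|^s|x-y|^{1-q}\qquad\text{for }|x-y|\ge2|x-x'| .
\]
Then the integral operator with kernel $\ell$ is compact from $L^2$ to $H^{1/2}$.
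\end{lemma}

\begin{proof}
Let $\frac12<t<r<s$. Use the second assumption for $|x-y|\ge2|x-x'|$ and the first one otherwise. This gives, for all $x,x',y$,
\[
|\ell(x,y)-\ell(x',y)|\le C|x-x'|^r\big(|x-y|^{s-r+1-q}+|x'-y|^{s-r+1-q}\big).
\]
By Schur's test, the image $u$ of $\varphi$ satisfies $\|u\|\le C\|\varphi\|$ and $|u(x)-u(x')|\le|x-x'|^r(v(x)+v(x'))$ with $\|v\|\le C\|\varphi\|$. Hence its Slobodeckij norm of order $t$ is at most $C\|\varphi\|$. The embedding $H^t\subset H^{1/2}$ is compact.
\end{proof}

\subsection{Lipschitz curves}

On a rough curve no symbol calculus is available. We use instead an index argument, in the spirit of the Atiyah--Bott obstruction to local elliptic boundary conditions \cite{AB}.

\begin{theorem}\label{thm:curve}
If $q=2$ and $(\eta,\tau,\lambda)\in\Pc$, then $\Aetl$ is not self-adjoint for any Lipschitz $\Sigma$.
\end{theorem}

\begin{proof}
Assume that it is. By Proposition~\ref{prop:crit} and \eqref{RE}, $\ker(R-E)$ is finite dimensional, and $H^{1/2}$ is contained in $\ran(R-E)$ plus a finite dimensional space.

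If $d=-4$, then $p=0$ and $\lambda^2=4$. Choose $\varsigma=\pm1$ with $\eta+\varsigma\tau=0$. On $\ker(\beta-\varsigma)$ we have $R=-\varsigma\lambda/2\in\{\pm1\}$. So $\ker(R-E)$ contains one of the spaces in Lemma~\ref{lem:four}, a contradiction.

Now let $d\ne-4$. Then $p>0$, $b_1b_2=1$, and $a_1a_2=0$. Put
\[
\mathcal F=H^{1/2}+RH^{1/2}=H^{1/2}+JH^{1/2}.
\]
Since $Rg=(R-E)g+Eg$ and $E$ preserves $H^{1/2}$, the space $\mathcal F$ also lies in $\ran(R-E)$ plus a finite dimensional space. As $R^2$ is scalar, $(R-1)\mathcal F\subset\mathcal F$. By \eqref{RE}, the operator $E_+-QE_-$ therefore has a finite dimensional kernel, and its range contains $\mathcal F$ up to a finite dimensional space.

From now on all functions are scalar valued, and $\R^2=\C$. We have $E_\pm=\diag(K_\pm,\overline{K_\pm})$, where $K_\pm=\frac12(1\pm K)$,
\[
K\varphi(x)=\frac1{\pi i}\,{\rm p.v.}\!\int_\Sigma\frac{\varphi(y)\,dy}{y-x},
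\]
and the bar denotes the complex conjugate operator. Let $\cH_\pm=\ran K_\pm$ be the Hardy spaces, and let $\overline{\cH_\pm}$ be the spaces of their complex conjugates. For $u_\pm\in\cH_\pm$ and $v_\pm\in\overline{\cH_\pm}$ set
\[
\cT_1(u_+,v_-)=u_+-ib_1\overline{\cN}v_-,\qquad\cT_2(v_+,u_-)=v_+-ib_2\cN u_- .
\]
Then $E_+-QE_-$ maps $(u_++u_-,\,v_++v_-)$ to
\[
\big(\cT_1(u_+,v_-)-a_1u_-,\ \cT_2(v_+,u_-)-a_2v_-\big).
\]
If $a_1=0$, then $\ran\cT_1$ contains $H^{1/2}+\overline\cN H^{1/2}$ up to a finite dimensional space, and $\dim\ker\cT_2<\infty$. If $a_2=0$, the same holds with $\cT_1,\cT_2$ and $\overline\cN,\cN$ interchanged. Moreover,
\[
\overline{\cT_1(u_+,v_-)}=\cT_2\big(\overline{u_+},-(b_1/b_2)\overline{v_-}\big).
\]
So in both cases $\cT_1$ is a Fredholm operator from $\cH_+\times\overline{\cH_-}$ to
\[
\cY=\ran\cT_1+H^{1/2}+\overline\cN H^{1/2}.
\]
Here $\cY$ is a Banach space with the quotient norm of the sum map from $\cH_+\times\overline{\cH_-}\times H^{1/2}\times H^{1/2}$.

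Let $h$ be smooth and without zeros near $\Sigma$, and put $M_h(u,v)=(K_+hu,\overline{K_-}hv)$. By Lemma~\ref{lem:kernel} with $s=1$, the commutators $[h,K]$ and $[h,\overline K]$ are compact from $L^2$ to $H^{1/2}$. Hence
\[
(h\cT_1-\cT_1M_h)(u,v)=[h,K_+]u-ib_1\overline\cN[h,\overline{K_-}]v
\]
defines a compact operator into $\cY$. In particular, multiplication by $h$ is bounded in $\cY$. The same is true for $1/h$, so it is an isomorphism. Comparing indices gives $\ind M_h=0$.

On the other hand, the Toeplitz operator $K_\pm h$ in $\cH_\pm$ is Fredholm, with index equal to $\mp$ the winding number of $h$ along the oriented boundary \cite{BK}. Take $h(x)=x-x_0$ with $x_0\in\Omega_+$. The first component of $M_h$ has index $-1$. The second has the index of $K_-\bar h$ in $\cH_-$, which is also $-1$. Thus $\ind M_h=-2$, a contradiction.
\end{proof}

\subsection{H\"older smooth curves and surfaces}

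Let now $\Sigma\in C^{1,s}$ with $\frac12<s\le1$. Multiplication by a function that is H\"older continuous of order greater than $\frac12$ is bounded in $H^{1/2}$, with norm controlled by the H\"older norm; cf.\ \cite[Lemma~A.2]{BHM}. So $J$ and $\cD=\frac1{2i}EJ$ are bounded in $H^{1/2}$.

We use three classes $\mathfrak N\subset\mathfrak I\subset\mathfrak A$ of bounded operators $B$ in $L^2$:
\begin{itemize}
\item $B\in\mathfrak A$ if $B$ and $B^*$ are bounded in $H^{1/2}$;
\item $B\in\mathfrak I$ if $B$ and $B^*$ are compact from $L^2$ to $H^{1/2}$;
\item $B\in\mathfrak N$ if $B$ extends to a compact operator from $H^{-1/2}$ to $H^{1/2}$.
\end{itemize}
By duality, elements of $\mathfrak A$ act on $H^{-1/2}$, and elements of $\mathfrak I$ are compact from $H^{-1/2}$ to $L^2$. Both $\mathfrak I$ and $\mathfrak N$ are ideals in $\mathfrak A$. If $B_1,B_2\in\mathfrak I$ and $B$ is bounded in $L^2$, then $B_1BB_2\in\mathfrak N$. Put $U=\sgn\cD$ and $F=GU$.

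\begin{lemma}\label{lem:ideal}
One has $Y\in\mathfrak I$, $W-U\in\mathfrak N$, and $[S,J]\in\mathfrak N$. The operator $F$ is a self-adjoint involution in $\mathfrak A$. It commutes with $\beta,J,G$, anticommutes with $Y$, and both its eigenspaces have infinite dimension.
\end{lemma}

\begin{proof}
We have $|\nu(x)-\nu(y)|\le C|x-y|^s$ and $|\nu(y)\cdot(x-y)|\le C|x-y|^{1+s}$. These imply $|\nu(y)\cdot(x-x')|\le C|x-x'||x-y|^s$ for $|x-y|\ge2|x-x'|$. So the kernel \eqref{KS} satisfies the assumptions of Lemma~\ref{lem:kernel}, and $Y=Y^*\in\mathfrak I$. From $W=U(1+Y^2)^{1/2}$ we get
\[
W-U=Y\,U\big(1+(1+Y^2)^{1/2}\big)^{-1}Y\in\mathfrak N .
\]
In particular, $U\in\mathfrak A$.

For $\chi\in C_0^\infty(\R^q)$ the commutator $[(1-\Delta)^{-1},\chi]$ maps $H^{-1}(\R^q)$ boundedly into $H^2(\R^q)$, so $[S,\chi]\in\mathfrak N$. Approximating $\nu$ by such functions in a H\"older norm of order in $(\frac12,s)$ gives $[S,J]\in\mathfrak N$.

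By \eqref{rel}, $W$ anticommutes with $\beta$ and $J$, and hence so does $U=\sgn W$. Moreover, $Y$ commutes with $U$ and anticommutes with $G$. This gives the algebraic properties of $F$. Finally, $F$ differs from $2\cD G=\beta E$ by a compact operator. By Lemma~\ref{lem:four}, neither of the operators $\beta E\pm1$ is Fredholm. So neither of $F\pm1$ is Fredholm, and both eigenspaces of $F$ have infinite dimension.
\end{proof}

\begin{theorem}\label{thm:ess}
Let $q\in\{2,3\}$, $\Sigma\in C^{1,s}$ with $s>\frac12$, and $(\eta,\tau,\lambda)\in\Pc$.
\begin{itemize}
\item[(i)] The operator $\Aetl$ is not self-adjoint.
\item[(ii)] If $\lambda\ne0$ and $\eta^2\ne\tau^2$, then $\Aetl$ is essentially self-adjoint, and for $m>0$
\[
\se(\overline{\Aetl})=(-\infty,-m]\cup\Big\{-\frac\tau\eta m\Big\}\cup[m,\infty).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Since $2\cD=W+Y$ and $U=FG$, we have
\begin{equation}\label{Tstar}
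4T_z=T_*-2Y-2(W-U)-4(\cC_z-\cD),\qquad T_*=\eta-\tau\beta-(\lambda+2F)G .
\end{equation}
By Lemmas~\ref{lem:diff} and~\ref{lem:ideal}, $4T_z-T_*\in\mathfrak I$. By \eqref{crit} there is $\varsigma=\pm1$ with $p=(\lambda+2\varsigma)^2$. Put $\Xi=\tau\beta+(\lambda+2\varsigma)G$, so that $\Xi^2=\eta^2$. On $\ker(F-\varsigma)$ we have $T_*=\eta-\Xi$. The involution $J$ preserves this infinite dimensional space and anticommutes with $\Xi$. Hence $\ker T_*$ has infinite dimension.

(i) An orthonormal sequence $(\varphi_j)$ in $\ker T_*$ satisfies $T_i\varphi_j\to0$ in $H^{1/2}$. By Proposition~\ref{prop:crit}, this excludes self-adjointness.

(ii) We may assume $m>0$. Since $p>0$, we have $|\tau|<|\eta|$, and $z_0:=-m\tau/\eta$ lies in $(-m,m)$. We work with $A_\vartheta$ and proceed in three steps.

\emph{Step 1: block structure of $T_z$.} On $\ker(F+\varsigma)$ we have
\[
T_*\big(\eta+\tau\beta+(\lambda-2\varsigma)G\big)=p-(\lambda-2\varsigma)^2=8\varsigma\lambda\ne0 .
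\]
Hence the orthogonal projection onto $\ker T_*$ is
\[
\Pi=\tfrac14(1+\varsigma F)(1+\eta^{-1}\Xi)\in\mathfrak A .
\]
As $T_*$ has finite spectrum, it is invertible on $(1-\Pi)L^2$, and the inverse is a polynomial in $T_*$. The range of $\Pi$ lies in a single eigenspace of $F$, and $Y$ anticommutes with $F$. Therefore
\begin{equation}\label{key}
\Pi Y\Pi=0 .
\end{equation}
Next, $\Xi\beta S+\beta S\Xi=2\tau S+(\lambda+2\varsigma)\beta[S,G]$, and the last term is in $\mathfrak N$. Since $\Xi\Pi=\Pi\Xi=\eta\Pi$, it follows that $\eta\Pi\beta S\Pi-\tau\Pi S\Pi\in\mathfrak N$. With \eqref{Tstar}, \eqref{key}, and Lemma~\ref{lem:diff} we obtain
\[
\Pi T_z\Pi-(z_0-z)\Pi S\Pi\in\mathfrak N .
\]

Introduce the mutually dual spaces
\[
\cX_\pm=\Pi H^{\pm1/2}\dotplus(1-\Pi)L^2,\qquad H^{1/2}\subset\cX_+\subset L^2\subset\cX_-\subset H^{-1/2}.
\]
The off-diagonal blocks of $T_z$ with respect to $\Pi$ lie in $\mathfrak I$. So $T_z:\cX_-\to\cX_+$ is bounded and is a compact perturbation of
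\[
(z_0-z)\Pi S\Pi+\tfrac14T_*(1-\Pi).
\]
We have $\langle S\varphi,\varphi\rangle=\|\gamma^*\varphi\|_{H^{-1}}^2\ge c\|\varphi\|^2_{H^{-1/2}}$, so $\Pi S\Pi:\Pi H^{-1/2}\to\Pi H^{1/2}$ is an isomorphism by the Lax--Milgram lemma. Thus $T_z:\cX_-\to\cX_+$ is Fredholm of index zero for $z\in\rho(A_0)\setminus\{z_0\}$, while $T_{z_0}$ is compact on $\Pi H^{-1/2}$.

\emph{Step 2: essential self-adjointness.} Let $z\in\C\setminus\R$, and let $\varphi\in H^{-1/2}$ satisfy $T_z\varphi=0$. Then $T_*\varphi\in L^2$ by \eqref{Tstar}, and so $\varphi\in\cX_-$. The identity
\[
\operatorname{Im}\langle T_z\varphi,\varphi\rangle=-\operatorname{Im}z\,\|\Phi_z\varphi\|^2
\]
holds on $L^2$ by \eqref{resid} and extends to $\cX_-$ by density. Hence $\varphi=0$ by (b).

This has two consequences. First, $T_z:\cX_-\to\cX_+$ is bijective. Second, $T_zH^{1/2}$ is dense in $H^{1/2}$, because its annihilator is the kernel of $T_{\bar z}$ in $H^{-1/2}$. The surjection $\Phi_{\bar z}^*$ onto $H^{1/2}$ is an open map, so $\ran(A_\vartheta-z)$ is dense. Thus $\overline{A_\vartheta}$ is self-adjoint. By continuity, \eqref{krein} extends to
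\begin{equation}\label{krein2}
(\overline{A_\vartheta}-z)^{-1}=(A_0-z)^{-1}+\Phi_zT_z^{-1}\Phi_{\bar z}^*,\qquad T_z^{-1}:\cX_+\to\cX_- .
\end{equation}

\emph{Step 3: the essential spectrum.} Weyl sequences for $A_0$ supported far from $\Sigma$ show that $\sigma(A_0)\subset\se(\overline{A_\vartheta})$. By \eqref{resid}, $T_z:\cX_-\to\cX_+$ is holomorphic on the connected set $\rho(A_0)\setminus\{z_0\}$. By the analytic Fredholm theorem, $T_z^{-1}$ is meromorphic there, with principal parts of finite rank. By \eqref{krein2} the same holds for the resolvent. So the spectrum in $(-m,m)\setminus\{z_0\}$ is discrete.

Finally, take a normalized sequence $(\varphi_j)$ in $\Pi H^{-1/2}$ that tends weakly to zero. By Step 1, $T_{z_0}\varphi_j\to0$ in $\cX_+$. By (b), the functions $f_j=\Phi_{z_0}\varphi_j$ tend weakly to zero and their norms are bounded from below. From \eqref{resid} and \eqref{krein2} we get
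\[
(i-z_0)(\overline{A_\vartheta}-i)^{-1}f_j+f_j=\Phi_iT_i^{-1}T_{z_0}\varphi_j\to0 .
\]
Hence $(z_0-i)^{-1}$ lies in the essential spectrum of the resolvent at $i$. That is, $z_0\in\se(\overline{A_\vartheta})$.
\end{proof}

\begin{remark}
For $\Sigma\in C^\infty$, the closure in Theorem~\ref{thm:ess}\,(ii) is the maximal realization of \cite[Section~6]{BHSS}, since the latter is a self-adjoint extension of $\Aetl$. The assumption $\lambda\ne0$ cannot be dropped for $q=3$. If $\lambda=0$, then $\ker T_*$ meets both eigenspaces of $F$, so \eqref{key} is lost, and $Y$ contributes the curvature term found in \cite{BP}. The other excluded case, $\eta^2=\tau^2$, is the critical confinement case described in \cite[Proposition~5.14]{BHSS}. Together with these results, Theorem~\ref{thm:ess} determines the essential spectrum for all critical strengths on smooth surfaces.
\end{remark}

\begin{thebibliography}{99}

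\bibitem{AMV} N.~Arrizabalaga, A.~Mas, and L.~Vega, Shell interactions for Dirac operators, J. Math. Pures Appl. 102 (2014), 617--639.

\bibitem{AB} M.\,F.~Atiyah and R.~Bott, The index problem for manifolds with boundary, in: Differential Analysis (Bombay, 1964), Oxford Univ. Press, 1964, 175--186.

\bibitem{Ax} A.~Axelsson, Transmission problems and boundary operator algebras, Integral Equations Operator Theory 50 (2004), 147--164.

\bibitem{BBHP} J.~Behrndt, B.~Benhellal, M.~Holzmann, and K.~Pankrashkin, Essential spectrum of singularly perturbed Dirac operators on bounded domains, arXiv:2611.17994.

\bibitem{BHM} J.~Behrndt, M.~Holzmann, and A.~Mas, Self-adjoint Dirac operators on domains in $\R^3$, Ann. Henri Poincar\'e 21 (2020), 2681--2735.

\bibitem{BHOP} J.~Behrndt, M.~Holzmann, T.~Ourmi\`eres-Bonafos, and K.~Pankrashkin, Two-dimensional Dirac operators with singular interactions supported on closed curves, J. Funct. Anal. 279 (2020), 108700.

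\bibitem{BHSS} J.~Behrndt, M.~Holzmann, C.~Stelzer, and G.~Stenzel, Boundary triples and Weyl functions for Dirac operators with singular interactions, arXiv:2211.05191.

\bibitem{BFSV} R.~Benguria, S.~Fournais, E.~Stockmeyer, and H.~Van Den Bosch, Spectral gaps of Dirac operators describing graphene quantum dots, Math. Phys. Anal. Geom. 20 (2017), 11.

\bibitem{Ben} B.~Benhellal, Spectral analysis of Dirac operators with delta interactions supported on the boundaries of rough domains, J. Math. Phys. 63 (2022), 011507.

\bibitem{BKMP} B.~Benhellal, N.~K\"orner, D.~Machado, and K.~Pankrashkin, MIT bag model and infinite mass limit in non-smooth domains, arXiv:2609.08791.

\bibitem{BP} B.~Benhellal and K.~Pankrashkin, Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions, Pure Appl. Anal. 6 (2024), 237--252.

\bibitem{BPZ} B.~Benhellal, K.~Pankrashkin, and M.~Zreik, On the self-adjointness of two-dimensional relativistic shell interactions, J. Operator Theory 93 (2025), 569--591. We refer to the corrected version, arXiv:2307.12772.

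\bibitem{BR} M.~Bolt and A.~Raich, The Kerzman--Stein operator for piecewise continuously differentiable regions, Complex Var. Elliptic Equ. 60 (2015), 478--492.

\bibitem{BK} A.~B\"ottcher and Yu.\,I.~Karlovich, Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators, Birkh\"auser, 1997.

\bibitem{CS} S.\,N.~Chandler-Wilde and E.\,A.~Spence, Coercivity, essential norms, and the Galerkin method for second-kind integral equations on polyhedral and Lipschitz domains, arXiv:2105.11383.

\bibitem{CMM} R.\,R.~Coifman, A.~McIntosh, and Y.~Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. 116 (1982), 361--387.

\bibitem{CoSa} M.\,J.~Colbrook and S.~Sadeghi, A counterexample to Kenig's conjecture for the Laplace double-layer operator, arXiv:2609.07947.

\bibitem{DMS} R.~del Rio, N.~Makarov, and B.~Simon, Operators with singular continuous spectrum II. Rank one operators, Comm. Math. Phys. 165 (1994), 59--67.

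\bibitem{FL} D.~Frymark and V.~Lotoreichik, Self-adjointness of the 2D Dirac operator with singular interactions supported on star-graphs, arXiv:2111.09617.

\bibitem{PV} F.~Pizzichillo and H.~Van Den Bosch, Self-adjointness of two-dimensional Dirac operators on corner domains, J. Spectr. Theory 11 (2021), 1043--1079.

\end{thebibliography}

\end{document}
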